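\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{\partial{\mathbb D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[The Toeplitz-composition algebra of rational maps]{Fredholm theory in the Toeplitz-composition $C^*$-algebra of all rational self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


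\begin{abstract}
Let $\fA$ be the $C^*$-algebra generated by the shift and all composition operators with rational inducing maps, acting on the Hardy space $H^2$. It contains $\cp$ for every self-map $\varphi$ of the disk that is analytic across the circle. We show that, modulo the compact operators, $\fA$ splits into an inner part, generated by the shift and the finite Blaschke products, and an ideal, which we determine completely. For each even $n$, composition operators act by composition on a Hilbert space of functions of $n$-jets. These representations and the inner part together give the essential norm and the essential spectrum of every element of $\fA$. The ideal is nuclear and has trivial $K$-theory, so every Fredholm operator has the same index as its inner part. When no Blaschke products are involved, the jet representations alone decide Fredholmness, and the index is minus a winding number.
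\end{abstract}

\maketitle

\section{Introduction}

Every analytic self-map $\varphi$ of the unit disk $\D$ induces a bounded operator $\cp f=f\circ\varphi$ on the Hardy space $H^2$. We write $T_w$ for the Toeplitz operator with symbol $w$ and $\K$ for the compact operators. The coset of $T$ modulo $\K$ is $[T]$, and $\|T\|_e$ and $\sigma_e(T)$ are the norm and spectrum of that coset. Coburn's identification of $C^*(T_z)/\K$ with $C(\T)$ \cite{co} reduces the Fredholm theory of Toeplitz operators with continuous symbols to the inspection of a function on the circle. This paper concerns the corresponding problem for algebraic combinations of Toeplitz operators, composition operators and their adjoints.

Kriete, MacCluer and Moorhouse studied this problem for linear-fractional maps that are not automorphisms. They identified $C^*(T_z,\cp)/\K$ when $\varphi$ carries one boundary point to another \cite{kmm1}. They then described the algebra generated by parabolic maps and asked which composition operators lie in $C^*(\cp,\K)$ \cite{kmm2}, and they treated several generators under restrictions on the boundary points \cite{kmm3}; see also \cite{sa}. Quertermous \cite{q} handled a boundary fixed point, obtaining crossed products by groups of dilations, their $K$-theory, and the vanishing of the index on $C^*(\cp,\K)$. Among inner maps, single automorphisms and Fuchsian groups were treated by Jury \cite{j1}, \cite{j2}, and single finite Blaschke products by Hamada and Watatani \cite{hw} and Hamada \cite{h}.

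A linear-fractional non-automorphism touches the circle at most once, and then to second order. A rational map can touch it at many points, to any even order. To describe this, fix an even integer $n\geq2$ and let $\widetilde G_n$ be the group of polynomials
$$g(x)=g_1x+\cdots+g_nx^n,\qquad g_1>0,\quad g_2,\dots,g_{n-1}\in{\mathbb R},\quad g_n\in{\mathbb C},$$
under composition modulo $x^{n+1}$. Let $\Sigma_n$ be the subset on which $\Im g_n>0$. We say that $\varphi$ has {\it contact of order} $n$ at $\zeta\in\T$ if $|\varphi(\zeta)|=1$ and there is a $u$ in $\Sigma_n$ with
\begin{equation}\label{jet}
\varphi(\zeta e^{ix})=\varphi(\zeta)\exp\big(iu(x)+o(|x|^n)\big)
\end{equation}
as $x\to0$ in the upper half-plane. We call $u=u_{\varphi,\zeta}$ the {\it jet} of $\varphi$ at $\zeta$; note that $u_1=|\varphi'(\zeta)|$.

Let $E(\varphi)$ be the closure of the union of the supports of the singular parts of the Clark measures of $\varphi$. The class $\cS$ of Kriete and Moorhouse \cite{km} consists of the maps with $|\varphi|<1$ a.e.\ on $\T$ for which $E(\varphi)$ is finite and $\varphi$ has contact of finite order at each of its points. For such maps $E(\varphi)$ is the set $F(\varphi)$ of points with finite angular derivative. Every self-map that is analytic across $\T$ either belongs to $\cS$ or is a finite Blaschke product \cite[Section 2]{ka}. For a finite Blaschke product $B$, always assumed non-constant, we have $F(B)=\T$. In that case we let $u_{B,\zeta}$ be the real power series with $B(\zeta e^{ix})=B(\zeta)\exp(iu_{B,\zeta}(x))$, and we call the order of contact infinite.

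For maps in $\cS$, Kriete and Moorhouse found all linear relations modulo $\K$. Bourdon \cite{bo} found the spectra when every contact has order two, and Katz \cite{ka} characterized essential normality. As far as we know, there has been no Fredholm theory for the algebras that these maps generate. This leads to the question answered here: what are the essential norm, essential spectrum and index of an arbitrary element of
$$\fA=C^*\big(T_z,\ \cp:\varphi\in\cS\mbox{ or }\varphi\mbox{ a finite Blaschke product}\big)\,?$$
We will see that the rational maps, with $T_z$, already generate $\fA$.

The answer is that composition operators act on jets. Put $\rho_c(x)=x+cx^n$, and let $\cH_n$ be the space of functions $\xi$ on $\T\times\widetilde G_n$ such that
$$\xi(\zeta,g\circ\rho_c)=e^{ic}\xi(\zeta,g)\quad(c\in{\mathbb C}),\qquad
\|\xi\|^2=\sum_{\zeta\in\T}\ \sum_{g_n=0}|\xi(\zeta,g)|^2<\infty .$$
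We show that there is a representation $\pi_n$ of $\fA$ on $\cH_n$, vanishing on $\K$, with
\begin{equation}\label{symbol}
\begin{aligned}
(\pi_n(T_w)\xi)(\zeta,g)&=w(\zeta)\,\xi(\zeta,g),\\
(\pi_n(\cp)\xi)(\zeta,g)&=|\varphi'(\zeta)|^{-1/2}\,\xi(\varphi(\zeta),u_{\varphi,\zeta}\circ g).
\end{aligned}
\end{equation}
The second formula applies when $\varphi$ has contact of order at least $n$ at $\zeta$, and at all other points its right side is replaced by zero. In the natural basis of $\cH_n$, the operator $\pi_n(\cp)$ is a weighted shift on a directed graph.

Let $\fI$ be the $C^*$-algebra generated by $T_z$ and the composition operators of finite Blaschke products. Let $\fJ$ be the non-unital $C^*$-algebra generated by $\K$ and the $\cp$ with $\varphi\in\cS$. Our main result, Theorem~\ref{main}, gives a split exact sequence
$$0\rightarrow\fJ/\K\rightarrow\fA/\K\rightarrow\fI/\K\rightarrow0 .$$
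It also states that for $T=A+J$, with $A$ in $\fI$ and $J$ in $\fJ$,
$$\|T\|_e=\max\Big\{\|A\|_e,\ \sup_n\|\pi_n(T)\|\Big\},\qquad
\sigma_e(T)=\sigma_e(A)\cup\bigcup_n\sigma(\pi_n(T)),$$
and that $\ind T=\ind A$ whenever $T$ is Fredholm. No condition is placed on the number of maps, their orders of contact, or the way they move their contact points. If no Blaschke products occur, then $A$ is a Toeplitz operator with continuous symbol and the solution is complete. If they do occur, the problem is reduced to the purely inner one. That problem is the subject of \cite{h}, \cite{hw}, \cite{j1} and \cite{j2}, and we do not solve it for general families of Blaschke products.

Along the way we find the structure of $\fJ/\K$ and show that any countably many operators $\cp$, $\varphi\in\cS$, are simultaneously unitarily equivalent to compact perturbations of their symbols. We also answer the membership question of \cite{kmm2} within the class $\cS$, for arbitrary sets of generators. Higher contact brings new phenomena: two rational maps of degree two generate an algebra having every irrational rotation algebra as a quotient.

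The linear-fractional theory rests on Cowen's adjoint formula \cite{cow}, by which $\cp^*$ is a multiple of a composition operator modulo $\K$. For $n\geq4$ many elements of $\Sigma_n$ are not jets of self-maps (see \cite{aly} and \cite[Section 3]{ka}), so we work with operators defined on small arcs. These obey the multiplication law of jets. Wave packets then give lower bounds for essential norms, and the amenability of the groups of jets shows that those bounds are exact. The last step follows the trajectory method for functional operators \cite{al}, which Quertermous used for $n=2$.

\section{Local operators}

We write $P$ for the projection of $L^2=L^2(\T)$ onto $H^2$ and $M_w$ for multiplication by $w$. The notation $X\equiv Y$ means that $X-Y$ is compact, also for operators from $H^2$ to $L^2$.

We begin with the algebra of jets. Let $G_r$ be the group of real polynomials $g_1x+\cdots+g_rx^r$, $g_1>0$, under composition modulo $x^{r+1}$. In $\widetilde G_n$ we have
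\begin{equation}\label{comm}
g\circ\rho_c=g+cg_1x^n,\qquad \rho_c\circ g=g\circ\rho_{cg_1^{n-1}} .
\end{equation}
Thus the $\rho_c$ form a normal subgroup with quotient $G_{n-1}$. We write $\underline g$ for the image of $g$ in $G_{n-1}$, obtained by deleting the top term.

Each $u$ in $\Sigma_n$ is uniquely of the form $\gamma\circ\rho_{is}$ with $\gamma\in G_n$ and $s>0$. Let $u^*$ be the inverse of $u$ with its coefficients conjugated. Then $u^*=\rho_{is}\circ\gamma^{-1}$ lies in $\Sigma_n$, and $u^*\circ u=\rho_{2is}$. If $u\in\Sigma_n$, $v\in\Sigma_m$ and $r=\min(m,n)$, we let $v\circ u$ denote the composite truncated at degree $r$. It lies in $\Sigma_r$, because the imaginary part of its top coefficient is $v_1\Im u_r+u_1^r\Im v_r$. The same convention applies when one factor is a real power series, regarded as having infinite order.

Fix $\zeta,\eta$ in $\T$ and $u$ in $\Sigma_n$. Choose $0<\delta<1$ so small that $|u'(x)-u_1|<u_1/2$ for complex $|x|\leq\delta$, and that $x^{-n}\Im u(x)$ is bounded below by a positive constant for real $0<|x|\leq\delta$. Then $\Im u>0$ on the closed upper half-disk of radius $\delta$, except at $0$. Define $W=W(\zeta,\eta,u):H^2\to L^2$ by
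$$(Wf)(\zeta e^{ix})=f(\eta e^{iu(x)})\quad\mbox{for }-\delta\leq x\leq\delta,$$
and $Wf=0$ elsewhere. The nontangential maximal function
$$({\mathcal N}f)(\theta)=\sup\{|f(\eta e^{iy})|:\ \Im y>0,\ |\Re y-\theta|\leq\Im y\}$$
has $L^2$ norm at most $C\|f\|$. Since $|Wf|\leq({\mathcal N}f)(\Re u(x))$ and $\Re u'\geq u_1/2$, the operator $W$ is bounded. The part of $W$ coming from $\delta'\leq|x|\leq\delta$ evaluates $f$ on a compact subset of $\D$, so it is compact. Therefore
$$\kappa(\zeta,\eta,u)=u_1^{1/2}\,[PW(\zeta,\eta,u)]$$
does not depend on the choice of the small interval about $0$.

The first lemma is a local form of facts from \cite{km}.

\begin{lemma}\label{perturb}
Let $u\in\Sigma_n$.
\begin{itemize}
\item[(a)] If $w$ is bounded on $\T$ and continuous at $\zeta$, then $M_wW\equiv w(\zeta)W$.
\item[(b)] Let $v$ be measurable with $v(x)=u(x)+o(x^n)$ as $x\to0$ in ${\mathbb R}$. On a small enough interval, the operator defined like $W$ with $v$ in place of $u$ differs from $W$ by a compact operator.
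\end{itemize}
\end{lemma}
\begin{proof}
In both cases the part of the difference coming from $|x|\geq\delta'$ is compact. It suffices to show that the part coming from $|x|<\delta'$ has small norm when $\delta'$ is small. This is clear in (a). In (b), given $0<\eps<1/4$, we have $|v-u|\leq\eps\Im u$ for $|x|<\delta'$. The disk with center $u(x)$ and radius $\frac12\Im u(x)$ lies in the cone defining $({\mathcal N}f)(\Re u(x))$. Cauchy's estimate then gives
$$|f(\eta e^{iv(x)})-f(\eta e^{iu(x)})|\leq4\eps\,({\mathcal N}f)(\Re u(x)).\qedhere$$
\end{proof}

\begin{lemma}\label{cauchy}
Let $W=W(\zeta,\eta,u)$ and $\Delta=\{y:|y|\leq\delta/2,\ \Im y\geq0\}$. There is a compact operator $E:H^2\to C(\Delta)$ such that, for polynomials $f$,
$$(PWf)(\zeta e^{iy})=f(\eta e^{iu(y)})+(Ef)(y),\qquad y\in\Delta .$$
Moreover $PW\equiv W$.
\end{lemma}
\begin{proof}
For $y$ in $\Delta$ with $\Im y>0$ we have
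$$(PWf)(\zeta e^{iy})=\frac1{2\pi}\int_{-\delta}^{\delta}\frac{f(\eta e^{iu(x)})}{1-e^{i(y-x)}}\,dx .$$
Move the path to the upper semicircle $|x|=\delta$. The pole at $x=y$ contributes $f(\eta e^{iu(y)})$, and we call the remaining integral $(Ef)(y)$. Its kernel is continuous for $y\in\Delta$, and it involves only the values of $f$ on a compact subset of $\D$. Hence $E$ is compact, and the formula extends to real $y$ by continuity.

Now let $\chi$ be continuous on $\T$, equal to $1$ at $\zeta$, and supported where $|x|\leq\delta/2$. Since $P$ and $M_\chi$ commute modulo $\K$,
$$PW\equiv PM_\chi W\equiv M_\chi PW\equiv M_\chi W\equiv W.\qedhere$$
\end{proof}

We can now list the relations among the cosets $\kappa$. Part (a) takes the place of Cowen's formula. Related computations, based on the adjoint formula for rational maps, appear in \cite{ka}.

\begin{prop}\label{rel}
Let $u$ and $v$ be jets of any finite orders.
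\begin{itemize}
\item[(a)] $\kappa(\zeta,\eta,u)^*=\kappa(\eta,\zeta,u^*)$.
\item[(b)] For continuous $w$, left and right multiplication by $[T_w]$ multiply $\kappa(\zeta,\eta,u)$ by $w(\zeta)$ and $w(\eta)$, respectively.
\item[(c)] $\kappa(\zeta,\eta,u)\kappa(\eta',\omega,v)$ equals $\kappa(\zeta,\omega,v\circ u)$ if $\eta=\eta'$, and is zero otherwise.
\item[(d)] For $\varphi$ in $\cS$,
$$[\cp]=\sum_{\zeta\in F(\varphi)}|\varphi'(\zeta)|^{-1/2}\kappa(\zeta,\varphi(\zeta),u_{\varphi,\zeta}).$$
\item[(e)] For a finite Blaschke product $B$,
\begin{align*}
\kappa(\zeta,\eta,u)[C_B]&=|B'(\eta)|^{-1/2}\kappa(\zeta,B(\eta),u_{B,\eta}\circ u),\\
[C_B]\kappa(\zeta,\eta,u)&=\sum_{B(\omega)=\zeta}|B'(\omega)|^{-1/2}\kappa(\omega,\eta,u\circ u_{B,\omega}).
\end{align*}
\end{itemize}
\end{prop}
\begin{proof}
(a) After rotations we may take $\zeta=\eta=1$. Let $p$ be the analytic inverse of $u$ on a disk about $0$ on which $\Re p'\geq c_0>0$. Take $\delta$ so small that $u([-\delta,\delta])$ lies in that disk and $p(u(x))=x$ on $[-\delta,\delta]$. For polynomials $f$ and $h$, put $h^\#(x)=\overline{h(e^{i\bar x})}$, an entire function. Then
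$$2\pi\langle Wf,h\rangle=\int_{-\delta}^\delta f(e^{iu(x)})h^\#(x)\,dx=\int_{u([-\delta,\delta])}f(e^{iy})\,h^\#(p(y))\,p'(y)\,dy .$$
Write $u(\pm\delta)=a_\pm+is_\pm$. Replace the last path by $[a_-,a_+]$ together with the two vertical segments $y=a_\pm+is$, $0\leq s\leq s_\pm$.

On these segments $\Im p(y)$ increases with $s$ at rate at least $c_0$ and vanishes at $s=s_\pm$. Thus $\Im p(y)\leq-c_0(s_\pm-s)$. The integrand is therefore a rank-one form in $f$ and $h$ of norm at most $Cs^{-1/2}(s_\pm-s)^{-1/2}$. This bound is integrable, so the vertical segments contribute a compact operator.

The horizontal segment contributes
$$\int_{a_-}^{a_+}f(e^{iy})\ \overline{\overline{p'(y)}\,h\big(e^{i\overline{p(y)}}\big)}\,dy .$$
For real $y$ we have $\overline{p(y)}=u^*(y)+O(y^{n+1})$, and $p'(0)=1/u_1$. Lemma~\ref{perturb} now gives $(PW)^*\equiv u_1^{-1}PW(1,1,u^*)$, which is (a).

(b) By Lemmas~\ref{perturb} and \ref{cauchy}, $T_wPW\equiv PM_wW\equiv w(\zeta)PW$. The other statement follows on taking adjoints.

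(c) Inserting $[T_z]$ between the factors shows that the product is zero unless $\eta=\eta'$. If $\eta=\eta'$, choose the interval for $u$ so small that $u$ maps it into the half-disk $\Delta$ belonging to $v$. By Lemma~\ref{cauchy}, $W(\zeta,\eta,u)PW(\eta,\omega,v)f$ is then equal on that interval to $f(\omega e^{iv(u(x))})+(Ef)(u(x))$. The second term defines a compact operator, and Lemma~\ref{perturb}(b) allows us to truncate $v(u(x))$.

(d) We use the following case of \cite[Theorem 3.1]{km}: if $|\varphi|<1$ a.e.\ and $w$ is bounded and vanishes near $E(\varphi)$, then $M_w\cp:H^2\to L^2$ is compact. So only small arcs about the points of $F(\varphi)$ matter. On each arc, (\ref{jet}) holds for almost every real $x$ and Lemma~\ref{perturb}(b) applies.

(e) The first formula is immediate from Lemma~\ref{perturb}(b). For the second, $C_B$ is bounded on $L^2$, so $C_BPW\equiv PC_BW$ by Lemma~\ref{cauchy}. The function $C_BWf$ is supported on small arcs about the points $\omega$ of $B^{-1}(\zeta)$. At $\omega e^{ix}$ it equals $f(\eta\exp(iu(u_{B,\omega}(x))))$. Apply Lemma~\ref{perturb}(b) once more.
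\end{proof}

For $n=2$ the next lemma goes back to \cite{kmm2}, as does its use of analytic continuation.

\begin{lemma}\label{semigroup}
Fix $n$.
\begin{itemize}
\item[(a)] For each $\zeta$ there is a $*$-homomorphism $\Gamma_\zeta$ of $C_0([0,\infty))$ into the Calkin algebra with $\Gamma_\zeta(e^{ict})=\kappa(\zeta,\zeta,\rho_c)$ for all $\Im c>0$.
\item[(b)] A $C^*$-subalgebra of the Calkin algebra that contains $\kappa(\zeta,\eta,u)$, where $u\in\Sigma_n$, contains $\kappa(\zeta,\eta,v)$ for every $v$ in $\Sigma_n$ with $\underline v=\underline u$.
\end{itemize}
\end{lemma}
\begin{proof}
As the top coefficient of $u$ ranges over a compact subset of the upper half-plane, one $\delta$ serves for all these jets and the operators $W$ are uniformly bounded. For polynomials $f$ and $h$, the number $\langle Wf,h\rangle$ is holomorphic in that coefficient. Hence $\kappa(\zeta,\eta,u)$ is a norm-holomorphic function of $u_n$.

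Put $y_c=\kappa(\zeta,\zeta,\rho_c)$. Then $y_cy_d=y_{c+d}$ and $y_c^*=y_{-\bar c}$, so these cosets generate a commutative $C^*$-algebra. By holomorphy, each character of this algebra has the form $y_c\mapsto e^{ict}$ for some complex $t$. Since $y_{is}$ is self-adjoint for $s>0$, $t$ is real. Since $\Re\rho_{is}(x)=x$, the maximal function bounds $\|y_{is}\|$ independently of $s$, and so $t\geq0$. Thus $0\leq y_i\leq1$, and $\Gamma_\zeta(f)=f(-\log y_i)$, with $f(\infty)=0$, has the property required in (a).

In (b), the subalgebra contains $\kappa(\zeta,\eta,u)\kappa(\zeta,\eta,u)^*=y_{2is}$ for some $s>0$. Since $e^{-2st}$ generates $C_0([0,\infty))$, it contains every $y_c$. It therefore contains $y_c\,\kappa(\zeta,\eta,u)=\kappa(\zeta,\eta,u\circ\rho_c)$ for $\Im c>0$. The image of $\kappa(\zeta,\eta,v)$ in the Banach space quotient by the subalgebra is thus a holomorphic function of $v_n$ that vanishes on an open set, and so it vanishes identically.
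\end{proof}

Let $\cD_n$ be the closed span of the cosets $\kappa(\zeta,\eta,u)$ with $u\in\Sigma_n$. Let $\cJ_n$ be the closed span of $\cD_2,\cD_4,\dots,\cD_n$, put $\cJ_0=0$, and let $\cJ$ be the closure of $\bigcup_n\cJ_n$. By Proposition~\ref{rel} these are $C^*$-algebras, and each $\cJ_n$ is an ideal of $\cJ$.

\begin{prop}\label{generate}
We have $\fJ/\K=\cJ$, and this algebra is generated by the cosets $[\cp]$ of polynomials $\varphi\in\cS$. Moreover $\fJ$ is an ideal of $\fA$, and $\fA=\fI+\fJ$.
\end{prop}
\begin{proof}
Let ${\mathcal P}$ be the $C^*$-algebra generated by these cosets. By Proposition~\ref{rel}(d), ${\mathcal P}\subset\fJ/\K\subset\cJ$. We show that ${\mathcal P}$ contains each $\cD_n$.

The Fej\'er--Riesz theorem gives a polynomial $\varphi_0$ with $\varphi_0(1)=1$ and
$$1-|\varphi_0(e^{ix})|^2=\sin^n(x/2).$$
It is a self-map of $\D$ whose only contact point is $1$, and its jet $u^0$ there lies in $\Sigma_n$. For $u$ in $\Sigma_n$, add to $\varphi_0$ the polynomial of degree at most $n$ that makes (\ref{jet}) hold at $1$ with value $1$ and jet $u$. Call the sum $\varphi_u$. As $u\to u^0$, the trigonometric polynomials $1-|\varphi_u(e^{ix})|^2$ converge with all their derivatives, and all of them vanish to order $n$ at $0$. Their quotients by $x^n$ therefore converge uniformly on $[-\pi,\pi]$ to a strictly positive function. So for $u$ near $u^0$, $\varphi_u$ is a self-map whose only contact point is $1$.

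Composing with rotations, we find that $\kappa(\zeta,\eta,u)\in{\mathcal P}$ for all $\zeta,\eta$ and all $u$ near $u^0$. The set of $\underline u$ with $u\in\Sigma_n$ and $\kappa(1,1,u)\in{\mathcal P}$ is a subgroup of $G_{n-1}$ with interior in the Euclidean topology. As $G_{n-1}$ is connected, this subgroup is all of $G_{n-1}$. Multiplying on the two sides by $\kappa(\zeta,1,u^0)$ and $\kappa(1,\eta,u^0)$ and applying Lemma~\ref{semigroup}(b), we obtain $\cD_n\subset{\mathcal P}$.

Parts (b) and (e) of Proposition~\ref{rel} show that $\fJ$ is an ideal of $\fA$. The sum of a closed ideal and a $C^*$-subalgebra is closed, so $\fA=\fI+\fJ$.
\end{proof}

\section{The symbol representations}

Let ${\mathcal L}_n$ be the space of functions $\xi$ on $\widetilde G_n$ with $\xi(g\circ\rho_c)=e^{ic}\xi(g)$ that are square summable on the set $\{g_n=0\}$. We identify this set with $G_{n-1}$. Then ${\mathcal L}_n\cong\ell^2(G_{n-1})$ and $\cH_n=\ell^2(\T)\otimes{\mathcal L}_n$. We write $e_{\zeta\eta}$ for the matrix units on $\ell^2(\T)$.

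For $u$ in $G_n\cup\Sigma_n$ put
$$(\lambda_n(u)\xi)(g)=\xi(u\circ g).$$
Jets of higher order, and real power series, act through their truncations at degree $n$. We have $\lambda_n(u)\lambda_n(v)=\lambda_n(v\circ u)$. If $\gamma\in G_n$, then $\lambda_n(\gamma)$ is unitary. By (\ref{comm}), $\lambda_n(\rho_c)$ is multiplication by $\exp(icg_1^{n-1})$. It follows that each $\lambda_n(u)$ is a contraction and that $\lambda_n(u)^*=\lambda_n(u^*)$.

\begin{thm}\label{exist}
For each even $n$ there is a unique representation $\pi_n$ of $\fA$ on $\cH_n$ that satisfies (\ref{symbol}) and vanishes on $\K$. Regarded as a representation of $\fA/\K$, it satisfies
\begin{equation}\label{pik}
\pi_n(\kappa(\zeta,\eta,u))=\begin{cases}e_{\zeta\eta}\otimes\lambda_n(u)&\mbox{if $u\in\Sigma_m$, $m\geq n$,}\\0&\mbox{if $u\in\Sigma_m$, $m<n$.}\end{cases}
\end{equation}
\end{thm}
\begin{proof}
For $\zeta\in\T$, $g\in G_{n-1}$ and small $\eps>0$, put
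$$\ell_g=g_1\eps^{n-1/2},\qquad N_g=\lfloor\eps^{-n}/g_1\rfloor,\qquad\alpha=\zeta e^{ig(\eps)},$$
and define
$$f^\eps_{\zeta,g}(z)=(\bar\alpha z)^{N_g}\,\frac{\sqrt{1-e^{-2\ell_g}}}{1-e^{-\ell_g}\bar\alpha z}.$$
These are unit vectors in $H^2$ that tend weakly to zero as $\eps\to0$. Suppose that $\Im y\geq0$ and $y=g(\eps)+\ell_g\tau+g_1c\eps^n+o(\eps^n)$, where $\tau$ is real and bounded and $c$ is fixed. Then $N_g(y-g(\eps))=\eps^{-1/2}\tau+c+o(1)$, and so
\begin{equation}\label{profile}
f^\eps_{\zeta,g}(\zeta e^{iy})=e^{ic}\,e^{i\tau/\sqrt\eps}\ \frac{\sqrt{2/\ell_g}}{1-i\tau}\ (1+o(1)).
\end{equation}
In particular, the squared norm of $f^\eps_{\zeta,g}$ on the arc $y=g(\eps)+\ell_g\tau$, $|\tau|\leq R$, tends to
$$m_R=\int_{-R}^R\frac{d\tau}{\pi(1+\tau^2)},$$
and $m_R\to1$ as $R\to\infty$. The centers $\alpha$ belonging to two distinct pairs $(\zeta,g)$ are at least a constant times $\eps^{n-1}$ apart, while $\ell_g=o(\eps^{n-1})$. Hence any finite family of these vectors is orthonormal in the limit.

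Let $\delta_{\zeta,g}$ denote the standard basis vectors of $\cH_n$. Let $u\in\Sigma_m$, and let $Y$ be the right side of (\ref{pik}). We claim that
\begin{equation}\label{limit}
\lim_{\eps\to0}\big\langle u_1^{1/2}W(\zeta,\eta,u)f^\eps_{\eta',h},\,f^\eps_{\zeta',g}\big\rangle=\langle Y\delta_{\eta',h},\delta_{\zeta',g}\rangle .
\end{equation}
The right side is $e^{ic}$ if $\zeta'=\zeta$, $\eta'=\eta$, $m\geq n$ and $u\circ g=h\circ\rho_c$ in $\widetilde G_n$. Otherwise it is zero.

Compact changes in $W$ do not affect the limit. If $\zeta'\neq\zeta$, we may therefore assume that the arc supporting $Wf$ omits $\zeta'$, and the limit is zero. Suppose that $\zeta'=\zeta$. At the cost of an error that is $O((1-m_R)^{1/2})$ in the limit, we may integrate only over $x=g(\eps)+\ell_g\tau$, $|\tau|\leq R$. For such $x$,
\begin{equation}\label{expand}
u(x)=u(g(\eps))+u_1\ell_g\tau+O(\eps^{n+1/2}).
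\end{equation}
The integral over this arc tends to zero whenever $\sqrt{\ell_g}\,|f^\eps_{\eta',h}(\eta e^{iu(x)})|\to0$ uniformly. This happens in each of three cases.
\begin{itemize}
\item If $\eta'\neq\eta$, the denominator of $f^\eps_{\eta',h}$ stays away from zero.
\item If $m<n$, then $N_h\Im u(x)$ is at least a constant times $\eps^{-2}$.
\item If $\eta'=\eta$, $m\geq n$ and $\underline{u\circ g}\neq h$, then by (\ref{expand}) the modulus of the denominator is at least a constant times $\eps^{n-1}$.
\end{itemize}
In the remaining case $u\circ g=h\circ\rho_c$. Then $\ell_h=u_1\ell_g$, and (\ref{expand}) reads
$$u(x)=h(\eps)+\ell_h\tau+h_1c\eps^n+o(\eps^n).$$
Applying (\ref{profile}) to both vectors, we see that the integral over the arc tends to $e^{ic}m_R$. Letting $R\to\infty$ proves (\ref{limit}).

Now let $a$ be a finite linear combination of cosets $\kappa$, and let $Y_a$ be the same combination of the operators in (\ref{pik}). Replace the basis vectors in two finitely supported vectors $\xi,\xi'$ by the corresponding $f^\eps$. The resulting vectors tend weakly to zero, and their norms tend to $\|\xi\|$ and $\|\xi'\|$. So (\ref{limit}) gives $|\langle Y_a\xi,\xi'\rangle|\leq\|a\|\,\|\xi\|\,\|\xi'\|$. Thus (\ref{pik}) defines a contractive linear map on $\cJ$. By parts (a) and (c) of Proposition~\ref{rel}, it is a $*$-representation.

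This representation sends $\kappa(\zeta,\zeta,x+ix^{n+2})$ to $e_{\zeta\zeta}\otimes I$. It is therefore nondegenerate, and it extends from the ideal $\cJ$ to $\fA/\K$. For $\varphi\in\cS$, formula (\ref{symbol}) follows from Proposition~\ref{rel}(d). For $T_w$ and $C_B$ it follows on multiplying on the left by $\kappa(\zeta,\zeta,x+ix^{n+2})$ and using parts (b) and (e). Uniqueness is clear.
\end{proof}

\section{The $C^*$-algebra induced by one order of contact}

We now show that $\pi_n$ loses no information about $\cD_n$. Let $G_r^{(j)}$ be the normal subgroup of $G_r$ on which $g(x)=x+O(x^{j+1})$. The series
\begin{equation}\label{series}
G_r\supset G_r^{(1)}\supset\cdots\supset G_r^{(r)}=\{x\}
\end{equation}
has quotients isomorphic to ${\mathbb R}$. So $G_r$, as a discrete group, is solvable and hence amenable.

By a {\it covariant pair of order} $n$ on a Hilbert space $H$ we mean a family of unitaries $V(\gamma)$, $\gamma\in G_n$, together with a self-adjoint operator $S\geq0$, possibly unbounded, such that
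$$V(\gamma)V(\gamma')=V(\gamma'\circ\gamma),\qquad V(\rho_c)=e^{icS}\quad(c\in{\mathbb R}).$$
By (\ref{comm}), $V(\gamma)SV(\gamma)^{-1}=\gamma_1^{n-1}S$. Hence the formula $V(\gamma\circ\rho_{is})=e^{-sS}V(\gamma)$ extends $V$ to $G_n\cup\Sigma_n$, with contractive values, and the rule $V(u)V(v)=V(v\circ u)$ persists. The following lemma is a twisted form of the classical fact that the regular representation of an amenable group dominates all others.

\begin{lemma}\label{folner}
For any covariant pair of order $n$, any $u^1,\dots,u^r$ in $G_n\cup\Sigma_n$, and any square matrices $a_1,\dots,a_r$ of the same size,
$$\Big\|\sum_j a_j\otimes V(u^j)\Big\|\leq\Big\|\sum_j a_j\otimes\lambda_n(u^j)\Big\|.$$
\end{lemma}
\begin{proof}
Regard $q\in G_{n-1}$ as an element of $G_n$ with top coefficient zero. For $u$ in $G_n\cup\Sigma_n$ write
$$u\circ q=(\underline uq)\circ\rho_{c(u,q)},\qquad\Im c(u,q)\geq0,$$
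where $\underline uq$ is the product in $G_{n-1}$. For $t\geq0$ define an operator on $\ell^2(G_{n-1})$ by
$$(\lambda^t(u)\xi)(q)=e^{ic(u,q)t}\,\xi(\underline uq).$$
Define $\lambda^S(u)$ on $\ell^2(G_{n-1};H)$ by the same formula with $S$ in place of $t$. Note that $\lambda^1=\lambda_n$.

For a finite set $\Omega\subset G_{n-1}$, the map
$$(Zh)(q)=|\Omega|^{-1/2}\chi_\Omega(q)V(q)h$$
is an isometry of $H$ into $\ell^2(G_{n-1};H)$. Since $V(q)V(u)=e^{ic(u,q)S}V(\underline uq)$, we have
$$\|ZV(u)-\lambda^S(u)Z\|^2\leq\frac{|\Omega\,\triangle\,\underline u^{-1}\Omega|}{|\Omega|}.$$
By amenability, $\Omega$ can be chosen to make the right side arbitrarily small for all the $u^j$ at once. Hence
$$\Big\|\sum a_j\otimes V(u^j)\Big\|\leq\Big\|\sum a_j\otimes\lambda^S(u^j)\Big\|\leq\sup_{t\geq0}\Big\|\sum a_j\otimes\lambda^t(u^j)\Big\|.$$
The second inequality is the spectral theorem, applied to compressions to finite subsets of $G_{n-1}$.

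The operator $\lambda^t(u)$ is left composition with $u$ on the functions satisfying $\xi(g\circ\rho_c)=e^{ict}\xi(g)$. For $t>0$ let $d(x)=t^{1/(n-1)}x$. By (\ref{comm}), the map $\xi\mapsto\xi(\,\cdot\circ d)$ is a unitary from ${\mathcal L}_n$ onto that space, and it commutes with left composition. So $\lambda^t$ is unitarily equivalent to $\lambda_n$ for every $t>0$. Finally, $\lambda^0(u)$ is the strong limit of $\lambda^t(u)$ as $t\to0$.
\end{proof}

Let $\cE_n$ be the closed span of $\{\lambda_n(u):u\in\Sigma_n\}$.

\begin{thm}\label{faithful}
The representation $\pi_n$ is an isomorphism of $\cD_n$ onto $\K(\ell^2(\T))\otimes\cE_n$. For each $n$ there is a split exact sequence
\begin{equation}\label{filtration}
0\rightarrow\cJ_{n-2}\rightarrow\cJ_n\rightarrow\K(\ell^2(\T))\otimes\cE_n\rightarrow0 .
\end{equation}
For every $a$ in $\cJ$ we have $\|a\|=\sup_n\|\pi_n(a)\|$ and $\|\pi_n(a)\|\to0$.
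\end{thm}
\begin{proof}
Let $\theta$ be a faithful nondegenerate representation of $\cD_n$. This algebra is an ideal in the $C^*$-algebra generated by $\cD_n$ and $\cD_{n+2}$, so $\theta$ extends to the latter. For $v$ in $\Sigma_{n+2}$, the operator $\theta(\kappa(\zeta,\eta,v))$ is determined by its products with $\theta(\cD_n)$. It therefore depends only on $\zeta$, $\eta$ and the truncation $\gamma\in G_n$ of $v$. Call it $U(\zeta,\eta,\gamma)$.

By Proposition~\ref{rel}, the operators $U(\zeta,\eta,x)$ are matrix units whose diagonal sums to the identity. The representation space is thus $\ell^2(\T)\otimes H$, where $H$ is the range of $U(1,1,x)$. On $H$ put $V(\gamma)=U(1,1,\gamma)$ for $\gamma\in G_n$, and $V(u)=\theta(\kappa(1,1,u))$ for $u\in\Sigma_n$. Then each $V(\gamma)$ is unitary, $V(u)V(v)=V(v\circ u)$ on $G_n\cup\Sigma_n$, and
$$\theta(\kappa(\zeta,\eta,u))=e_{\zeta\eta}\otimes V(u).$$

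For small $s>0$ we have $\kappa(1,\eta,u)=\kappa(1,1,\rho_{is})\kappa(1,\eta,u\circ\rho_{-is})$. Hence $\theta\circ\Gamma_1$ is a nondegenerate representation of $C_0([0,\infty))$ on $H$. So there is a self-adjoint $S\geq0$ with $V(\rho_c)=e^{icS}$ for $\Im c>0$. The same formula holds for real $c$, since $V(\rho_c)e^{-S}=V(\rho_{c+i})$ and $e^{-S}$ has dense range. Thus $V$ comes from a covariant pair. Lemma~\ref{folner} gives $\|a\|=\|\theta(a)\|\leq\|\pi_n(a)\|$ for finite sums $a$ in $\cD_n$, which proves the first assertion.

Since $\cJ_{n-2}$ is an ideal, $\cJ_n=\cJ_{n-2}+\cD_n$. The representation $\pi_n$ vanishes on the first summand and is injective on the second, and this gives (\ref{filtration}). By induction, $\pi_2\oplus\cdots\oplus\pi_n$ is injective on $\cJ_n$, and hence isometric. Also $\pi_m$ vanishes on $\cJ_n$ for $m>n$. The last assertions follow by density.
\end{proof}

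Lemma~\ref{folner} identifies $\cE_n$ as a twisted crossed product of $C_0([0,\infty))$ by $G_{n-1}$. For $n=2$ the twist disappears and we recover the crossed product found in \cite{q}.

We turn to $K$-theory, for which our reference is \cite{bl}. For a subgroup $L$ of $G_{n-1}$, let $\cE_n(L)$ be the closed span of the $\lambda_n(u)$ with $u\in\Sigma_n$ and $\underline u\in L$.

\begin{lemma}\label{kzero}
The $C^*$-algebra $\cE_n(L)$ is nuclear, and $K_0(\cE_n(L))=K_1(\cE_n(L))=0$. If $L$ is countable, then $\cE_n(L)$ belongs to the bootstrap class.
\end{lemma}
\begin{proof}
For trivial $L$, the algebra consists of the multiplications by $f(g_1^{n-1})$ with $f\in C_0([0,\infty))$. It is contractible, so the conclusions hold.

Suppose that they hold for a normal subgroup $L'$ of $L$ with $L/L'\cong{\mathbb Z}$. Choose $\gamma$ in $G_n$ such that $\underline\gamma$ lies in $L$ and generates $L/L'$. The unitary $\lambda_n(\gamma)$ normalizes $\cE_n(L')$, and the products $\cE_n(L')\lambda_n(\gamma)^j$, $j\in{\mathbb Z}$, span a dense subspace of $\cE_n(L)$. So we have a surjection
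$$\cE_n(L')\rtimes{\mathbb Z}\rightarrow\cE_n(L).$$
Given a character $\chi$ of $L/L'$, choose a unimodular function $D$ on $G_{n-1}$ with $D(lq)=\chi(l)D(q)$ for $l\in L$. Regarding $D$ as a diagonal unitary, we have $D^*\lambda_n(u)D=\chi(\underline u)\lambda_n(u)$ whenever $\underline u\in L$. The surjection is therefore equivariant for the dual circle action. It is injective on the fixed-point algebra $\cE_n(L')$, so it is an isomorphism. By the Pimsner--Voiculescu sequence \cite{pv}, a crossed product by ${\mathbb Z}$ of an algebra with trivial $K$-theory has trivial $K$-theory. Such crossed products also preserve nuclearity and the bootstrap class. Thus the conclusions hold for $L$.

The conclusions also pass to directed unions of subgroups. A torsion-free abelian group is a directed union of groups ${\mathbb Z}^r$, so they pass from $L'$ to $L$ whenever $L/L'$ is torsion-free abelian. Now intersect the series (\ref{series}) with $L$.
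\end{proof}

\begin{cor}\label{kJ}
The algebra $\cJ$ is nuclear, and $K_0(\cJ)=K_1(\cJ)=0$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{kzero} to $\cE_n=\cE_n(G_{n-1})$. Use the sequences (\ref{filtration}) inductively, and pass to the limit.
\end{proof}

\section{Fredholm theory}

One more step is needed to separate the inner part from the ideal. On $\fJ$ the symbols decay as $n\to\infty$. On $\fI$ they can only grow.

\begin{lemma}\label{monotone}
If $A\in\fI$, then $\|\pi_n(A)\|\leq\|\pi_{n+2}(A)\|$ for every even $n$.
\end{lemma}
\begin{proof}
We may assume that $A$ is a polynomial in $T_z$, finitely many operators $C_B$, and their adjoints. Finite Blaschke products are finite-to-one. So by (\ref{symbol}), the compression of $\pi_n(A)$ to the fibers over a finite subset of $\T$ is a finite sum $\sum_j a_j\otimes\lambda_n(\gamma^j)$. Here the $a_j$ are matrices, the $\gamma^j$ are real power series, and neither depends on $n$. The unitaries $V(\gamma)=\lambda_n(\gamma)$, $\gamma\in G_{n+2}$, form with $S=0$ a covariant pair of order $n+2$. Lemma~\ref{folner} bounds the norm of the compression by $\|\pi_{n+2}(A)\|$. Take the supremum over finite subsets of $\T$.
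\end{proof}

\begin{thm}\label{main}
We have $\fA=\fI+\fJ$ and $\fI\cap\fJ=\K$. Let $T=A+J$, where $A\in\fI$ and $J\in\fJ$.
\begin{itemize}
\item[(a)] $\|T\|_e=\max\{\|A\|_e,\ \sup_n\|\pi_n(T)\|\}$.
\item[(b)] $T$ is Fredholm if and only if $A$ is Fredholm and $\pi_n(T)$ is invertible for every even $n$.
\item[(c)] If $T$ is Fredholm, then $\ind T=\ind A$.
\end{itemize}
\end{thm}
\begin{proof}
The first equality is part of Proposition~\ref{generate}. Both $\fI$ and $\fJ$ contain $\K$. If $A$ lies in both, the numbers $\|\pi_n(A)\|$ are non-decreasing by Lemma~\ref{monotone} and tend to zero by Theorem~\ref{faithful}. They all vanish, and Theorem~\ref{faithful} shows that $A$ is compact.

Thus $[T]\mapsto[A]$ is a well-defined $*$-homomorphism with kernel $\cJ$. By Theorem~\ref{faithful}, the unital $*$-homomorphism
$$[T]\mapsto\big([A],\pi_2(T),\pi_4(T),\dots\big)$$
is injective. It therefore preserves norms and spectra. This proves (a). It also shows that $T$ is Fredholm exactly when $A$ is Fredholm and the $\pi_n(T)$ have uniformly bounded inverses. If $A$ is Fredholm, then $\|\pi_n(A)^{-1}\|\leq\|[A]^{-1}\|$ for all $n$, while $\|\pi_n(J)\|\to0$. So the uniform bound is automatic once each $\pi_n(T)$ is invertible, and (b) follows.

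For (c), choose $A'$ in $\fI$ with $[A']=[A]^{-1}$. Then $TA'=I+J'$ with $J'\in\fJ$, and $[I+J']$ is invertible in the unitization of $\cJ$. Since $K_1(\cJ)=0$, the direct sum of this element with a suitable identity matrix is joined to the identity by a path of invertible matrices over the Calkin algebra. Hence $\ind(TA')=0$, that is, $\ind T=\ind A$.
\end{proof}

Suppose that $T$ is a polynomial in the generators and their adjoints. Then $A$ is obtained by replacing every $\cp$, $\varphi\in\cS$, by zero. If $N$ is the largest finite order of contact that occurs, only $\pi_2,\dots,\pi_N$ need to be examined. When there are no Blaschke products, the symbols alone suffice.

\begin{cor}\label{noinner}
The algebra $C^*(T_z,\cp:\varphi\in\cS)$ is nuclear. Each of its elements has the form $T=T_w+J$, with $J\in\fJ$ and a unique $w\in C(\T)$, and
$$\|T\|_e=\sup_n\|\pi_n(T)\|,\qquad\sigma_e(T)=\bigcup_n\sigma(\pi_n(T)).$$
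If $T$ is Fredholm, then $w$ has no zeros and $\ind T$ is minus the winding number of $w$.
\end{cor}
\begin{proof}
The algebra is $C^*(T_z)+\fJ$, and it is nuclear by Corollary~\ref{kJ}. The coset $[J]$ is a limit of finite sums of cosets $\kappa$, which together involve only countably many points of $\T$. The fiber of $\cH_2$ over any other point $\zeta$ reduces $\pi_2(T)$, which acts there as the scalar $w(\zeta)$. So $\sigma_e(T_w)=w(\T)$ is contained in $\sigma(\pi_2(T))$, and $\|T_w\|_e\leq\|\pi_2(T)\|$. Now apply Theorem~\ref{main} and the Toeplitz index theorem.
\end{proof}

The vanishing of $K$-theory has a further consequence: the symbols are a model for the operators themselves. Let $\pi$ be the direct sum of countably many copies of each $\pi_n$.

\begin{thm}\label{model}
Let $\Phi$ be a countable subset of $\cS$. There are a separable subspace ${\mathcal M}$ reducing every $\pi(\cp)$, $\varphi\in\Phi$, and a unitary $U:H^2\to{\mathcal M}$ such that $U\cp U^*-\pi(\cp)|_{\mathcal M}$ is compact for every $\varphi$ in $\Phi$.
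\end{thm}
\begin{proof}
Let $X$ be the countable set of contact points of maps in $\Phi$ and their images. Let $L_n$ be the countable subgroup of $G_{n-1}$ generated by the truncations of those jets $u_{\varphi,\zeta}$, $\varphi\in\Phi$, that have order at least $n$. Let $\cJ'$ be the closed span of all $\kappa(\zeta,\eta,u)$ with $\zeta,\eta\in X$, $u\in\Sigma_n$, $\underline u\in L_n$, and $n$ arbitrary.

This is a separable $C^*$-algebra containing each $[\cp]$, $\varphi\in\Phi$. As in Theorem~\ref{faithful}, it is the closure of an increasing sequence of ideals with successive quotients $\K(\ell^2(X))\otimes\cE_n(L_n)$. By Lemma~\ref{kzero} it is nuclear, lies in the bootstrap class, and has trivial $K$-theory. The universal coefficient theorem \cite{rs} gives $\operatorname{Ext}(\cJ')=0$.

Choose a separable reducing subspace on which $\bigoplus_n\pi_n$ is faithful on $\cJ'$, and include in it a nonzero vector lying over a point outside $X$. Let ${\mathcal M}$ be the direct sum of countably many copies of this subspace. We now have two injective homomorphisms of $\cJ'$ into Calkin algebras: the inclusion, and the one induced by $\pi|_{\mathcal M}$. Neither has the identity in its range. By Voiculescu's theorem \cite{v}, \cite[Section 15.12]{bl}, such an extension of a separable algebra absorbs every trivial extension, so two of them with the same class in $\operatorname{Ext}$ are unitarily equivalent. Both classes are zero.
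\end{proof}

\section{Subalgebras and examples}

We return to the question of \cite{kmm2}. Given $\Phi\subset\cS$, let $\Sigma(\Phi)$ be the smallest set of triples that contains all $(\zeta,\varphi(\zeta),u_{\varphi,\zeta})$, with $\varphi\in\Phi$ and $\zeta\in F(\varphi)$, and is closed under the two operations
$$(\zeta,\eta,u)\mapsto(\eta,\zeta,u^*),\qquad\big((\zeta,\eta,u),(\eta,\omega,v)\big)\mapsto(\zeta,\omega,v\circ u).$$

\begin{thm}\label{member}
Let $\Phi\subset\cS$ and $\psi\in\cS$. Then $C_\psi$ lies in $C^*(T_z,\cp:\varphi\in\Phi)$ if and only if, for each $\zeta$ in $F(\psi)$, the set $\Sigma(\Phi)$ contains a triple $(\zeta,\psi(\zeta),v)$ in which $v$ has the same order as $u_{\psi,\zeta}$ and differs from it at most in the top coefficient. If each map in $\Phi$ has only one contact point, the same holds with $\K$ in place of $T_z$.
\end{thm}
\begin{proof}
Let $\cJ_\Phi$ be the closed span of the cosets $\kappa$ indexed by $\Sigma(\Phi)$. By Proposition~\ref{rel}, the algebra in question is $C(\T)+\cJ_\Phi$ modulo $\K$, or ${\mathbb C}+\cJ_\Phi$ in the case of the last sentence. Since $C(\T)\cap\cJ=0$, it contains $C_\psi$ exactly when $[C_\psi]\in\cJ_\Phi$. Sufficiency now follows from Lemma~\ref{semigroup}(b) and Proposition~\ref{rel}(d).

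Suppose that the condition fails at $\zeta$. Put $\eta=\psi(\zeta)$ and write $u_{\psi,\zeta}=\gamma\circ\rho_{is}\in\Sigma_n$, with $\gamma\in G_n$. For $t>0$ let $d_t(x)=t^{1/(n-1)}x$, and let $\xi_t$ be the unit vector in $\cH_n$ with $\xi_t(\eta,\gamma\circ d_t)=1$. For $a$ in $\cJ$ define
$$f_a(t)=(\pi_n(a)\xi_t)(\zeta,d_t),$$
so that $|f_a|\leq\|a\|$. If $a=\kappa(\zeta,\eta,v)$, where $v$ has order at least $n$ and its truncation at degree $n$ is $\gamma\circ\rho_c$, then $f_a(t)=e^{ict}$ by (\ref{comm}). For every other coset $\kappa$ we have $f_a=0$.

By assumption, the triples of $\Sigma(\Phi)$ that contribute have order greater than $n$, so their values of $c$ are real. Hence for each $a$ in $\cJ_\Phi$, the function $f_a$ is a uniform limit of trigonometric polynomials, and so $\sup|f_a|=\limsup_{t\to\infty}|f_a(t)|$. But for $a=[C_\psi]$ we have $f_a(t)=|\psi'(\zeta)|^{-1/2}e^{-st}$. Therefore $[C_\psi]\notin\cJ_\Phi$.
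\end{proof}

If $\Phi$ consists of one linear-fractional non-automorphism carrying $\zeta$ to $\eta\neq\zeta$, then $\Sigma(\Phi)$ has four triples up to top coefficients, all of order two. These are the four cases found in \cite[Section 4]{kmm2}.

We close with two computations. The first gives exact values for an essential norm that is estimated in \cite{km}.

\begin{cor}
Let $\varphi,\psi\in\cS$ have $F(\varphi)=F(\psi)=\{\zeta\}$ and $\varphi(\zeta)=\psi(\zeta)$. Let their jets be $u\in\Sigma_n$ and $v\in\Sigma_m$, with $n\leq m$. Then
$$\|\cp-C_\psi\|_e=\begin{cases}u_1^{-1/2}\,\sup_{t>0}|e^{iu_nt}-e^{iv_nt}|&\mbox{if $u_j=v_j$ for all $j<n$,}\\ u_1^{-1/2}+v_1^{-1/2}&\mbox{otherwise.}\end{cases}$$
\end{cor}
\begin{proof}
In the first case, $\pi_r(\cp-C_\psi)$ is zero for $r<n$ and for $r>m$. The operator $u_1^{-1/2}(\lambda_n(u)-\lambda_n(v))$ is a unitary times multiplication by $u_1^{-1/2}(e^{iu_nt}-e^{iv_nt})$, where $t=g_1^{n-1}/u_1$ takes all positive values. For $n<r\leq m$ the symbol has norm $u_1^{-1/2}$. This does not exceed the stated value, because $v_n$ is then real.

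In the second case the upper bound is the triangle inequality. By the proof of Lemma~\ref{folner}, the norm of $\pi_n(\cp-C_\psi)$ is at least $\|u_1^{-1/2}\lambda^0(u)-v_1^{-1/2}\lambda^0(v)\|$. The unitary $\lambda^0(u)^{-1}\lambda^0(v)$ is translation by a nontrivial element of the torsion-free group $G_{n-1}$, so its spectrum contains $-1$. This gives the lower bound.
\end{proof}

The second computation shows that the twist in $\cE_n$ is really present for $n=4$. For $a=0,1$, let $\varphi_a$ be the rational self-map of $\D$ that is conjugate, by $w=i(1+z)/(1-z)$, to the self-map
$$\Psi_a(w)=w+a-\frac1{w+i}=w+a-\frac1w+\frac i{w^2}+O(w^{-3})$$
of the upper half-plane.

\begin{cor}
The operators $C_{\varphi_0}$ and $C_{\varphi_1}$ are essentially normal, and every irrational rotation algebra is a quotient of the $C^*$-algebra they generate.
\end{cor}
\begin{proof}
We have $\Im\Psi_a>0$ on ${\mathbb R}$, so $F(\varphi_a)=\{1\}$. Since $z=e^{ix}$ corresponds to $w=-\cot(x/2)$, the map $w\mapsto w+\beta w^{-2}$ has $4$-jet $\rho_{\beta/8}$. So the jet of $\varphi_a$ is $u^a=\gamma^a\circ\rho_{i/8}$, where $\gamma^a\in G_4$ has first coefficient $1$. By (\ref{comm}), $u^a$ commutes with $(u^a)^*$. This gives essential normality, in agreement with \cite{ka}.

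Direct expansion gives $\Psi_0\circ\Psi_1=\Psi_1\circ\Psi_0+w^{-2}+O(w^{-3})$. Hence
$$u^0\circ u^1=u^1\circ u^0\circ\rho_{1/8}.$$
For $t>0$, the subspace of $\cH_4$ on which $\zeta=1$ and $g_1^3=8t$ reduces both symbols, and $\lambda_4(\rho_c)$ acts there as $e^{8ict}$. On this subspace $\pi_4(C_{\varphi_a})=e^{-t}U_a$, where $U_0$ and $U_1$ are unitary and $U_1U_0=e^{it}U_0U_1$. When $t/2\pi$ is irrational, such a pair generates the rotation algebra of angle $t$.
\end{proof}

\end{document}
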